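# Dense point spectrum of radially periodic Dirac and Schrödinger operators without spherical symmetry.

Claude

*Autonomous unpublished manuscript*

**2020 MSC:** 35P05, 35Q41, 47A10, 81Q10, 81Q20

**Abstract.** A radially periodic potential produces bands of absolutely continuous spectrum which alternate with intervals of dense point spectrum. The known proofs separate variables. We show, under a generic open-gap condition, that the phenomenon does not depend on spherical symmetry. The shells may be deformed by $O(|x|^{1-\delta})$, and smooth non-radial electromagnetic potentials of order $O(|x|^{-\delta})$ may be added, with any $\delta>0$ and no smallness assumption. The absolutely continuous spectrum still consists exactly of the bands. In the gaps the spectral measure has Hausdorff dimension $0$, and it is pure point for almost every value of a local coupling constant. This holds for Dirac operators in $\mathbb R^3$ and for Schrödinger operators in all dimensions $d\ge2$; for the latter it fails at $\delta=0$ under arbitrarily small perturbations. We also show that the exceptional gap of the Dirac operator can be partially filled, which answers a question of K.M. Schmidt.

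## 1 Introduction.

Let $q$ be a bounded periodic function. The essential spectrum of $-\Delta+q(|x|)$ in $\mathbb R^d$, $d\ge2$, is a half-line [12]. Hempel, Herbst, Hinz and Kalf [11] found that it is absolutely continuous in the bands of the one-dimensional periodic operator, while the gaps between the bands are filled with dense point spectrum; see [9] for concentric $\delta$ shells. Schmidt [19], [20] obtained the corresponding result for the Dirac operator, where one exceptional gap need not be filled. In [22] he traced the dense eigenvalues to their source by computing their asymptotic density in the partial waves of large angular momentum.

All these results rest on the exact conservation of angular momentum. A non-radial perturbation couples eigenvalues of different partial waves which lie arbitrarily close together, and dense point spectrum is known to be fragile [6]. As far as we know, the only information available without symmetry comes from abstract perturbation theory. Trace class methods preserve the absolutely continuous spectrum under potentials of order $O(|x|^{-d-\delta})$, and the methods of [13], [23] preserve point spectrum for almost all values of suitable coupling constants. They do not reach long-range potentials, or a change in the shape of the shells, which is not even a relatively compact perturbation.

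This paper treats both kinds of perturbation. Let $q\in L^\infty(\mathbb R)$ be real-valued and $\alpha$-periodic. We consider
$$H=(-i\nabla-A)^2+q(r(x))+W+V\quad\text{in }L^2(\mathbb R^d),\ d\ge2,\tag{S}$$
$$H=\boldsymbol\alpha\cdot(-i\nabla-A)+m\beta+q(r(x))+W+V\quad\text{in }L^2(\mathbb R^3)^4,\tag{D}$$
where $\boldsymbol\alpha,\beta$ are the Dirac matrices and $m>0$. The potential $V$ is measurable and Hermitian, and $\langle x\rangle^NV$ is bounded for all $N$. The functions $A,W$ are real and smooth, and $r$ is real, measurable, and smooth for large $|x|$. We assume that for some $\delta>0$, all multi-indices $\gamma$ and large $|x|$,
$$|\partial^\gamma(r(x)-|x|)|\le C_\gamma|x|^{1-\delta-|\gamma|},\qquad|\partial^\gamma A|+|\partial^\gamma W|\le C_\gamma|x|^{-\delta-|\gamma|}.\tag{H}$$
For example, $r$ may be the distance from a smooth convex body of positive curvature.

With $D_y=-i\,d/dy$ and the Pauli matrices $\sigma_j$, the comparison operators on the line are
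$$h_l=D_y^2+q+l^2\quad\text{in case (S)},\qquad h_l=\sigma_2D_y+\sqrt{m^2+l^2}\,\sigma_3+q\quad\text{in case (D)}.$$
Here $l\ge0$ is the momentum along the shells. We write $h=h_0$. Our condition on $q$ is that
$$\text{for some }l,\text{ all periodic and antiperiodic eigenvalues of }h_l\text{ are simple.}\tag{Q}$$
We call $u$ *polynomially bounded* if $\langle x\rangle^{-N}u\in L^2$ for some $N$, and *rapidly decreasing* if $\langle x\rangle^Nu\in L^2$ for all $N$.

**Theorem 1.** *Assume* (H) *and* (Q), *in either case* (S) *or* (D).

*a) There is a Borel set $\mathcal Z$ of Hausdorff dimension $0$, independent of $V$, such that for $E\notin\sigma(h)\cup\mathcal Z$ every polynomially bounded solution of $Hu=Eu$ is rapidly decreasing. On $\mathbb R\setminus\sigma(h)$ the spectral measure of $H$ is carried by a set of Hausdorff dimension $0$.*

*b) Let $V_1\ge0$ be a bounded scalar function of compact support, positive on some non-empty open set. For almost every $t\in\mathbb R$, the spectrum of $H+tV_1$ in $\mathbb R\setminus\sigma(h)$ is pure point, with rapidly decreasing eigenfunctions.*

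*c) $\sigma_{\rm ac}(H)=\sigma(h)$, and $\sigma(h)$ is an essential support of the absolutely continuous part of $H$.*

*d) $\sigma_{\rm ess}(H)=\bigcup_{l\ge0}\sigma(h_l)$. This part does not require* (Q).

By d), the essential spectrum is that of the symmetric operator. Hence the eigenvalues in b) are dense in every bounded gap of $h$ in case (S), and in all gaps but at most one in case (D).

The condition $\delta>0$ cannot be replaced by $\delta=0$ together with smallness.

**Theorem 2.** *In case* (S), *assume* (Q), *and let $(E_-,E_+)$ be a bounded gap of $h$ of length greater than $\alpha^{-2}$. There is $E_0\in(E_-,E_+)$ with the following property. Every neighbourhood of $0$ in $C^\infty(\mathbb S^{d-1})$ contains a real function $w$ for which the absolutely continuous spectrum of $-\Delta+q(|x|)+w(x/|x|)$ contains a neighbourhood of $E_0$.*

Whether the exceptional gap of the Dirac operator can be filled only in part is stated as an open question in [22]; see [21] for a numerical study. Theorem 1 d) leads to an explicit example.

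**Theorem 3.** *In case* (D), *let $m=1$, $r=|x|$ and $A=W=V=0$. Put $a=\sqrt{\pi^2+4}$, and let $q$ have period $2+t$ and the values $a,-a,0$ on $(0,1)$, $(1,2)$, $(2,2+t)$. For all small $t>0$, the point $0$ lies in a gap of $h$ which contains both an interval of dense point spectrum of $H$ and an interval free of spectrum of $H$.*

*Remarks.*

1. In case (S), (Q) means that all gaps of $h$ are open. This is the generic situation, and it holds for $q=\cos$ by Ince's theorem (see [8]). In case (D), (Q) holds if no Fourier coefficient of $\exp(2i\int_0^y(q-\bar q))$ vanishes, where $\bar q$ is the mean of $q$. Indeed, the eigenvalues are analytic in the mass, and these coefficients give the first-order splitting of the double eigenvalues at mass $0$. For $q=\cos$ they are the Bessel values $J_n(2)\ne0$.

2. We do not exclude singular spectrum inside the bands, or zero-dimensional singular continuous spectrum in the gaps for exceptional $t$. Theorem 2 is proved in case (S) only.

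3. At a gap energy, a particle far from the origin performs radial Bloch oscillations while it revolves around the centre. By scaling, the ratio of these two frequencies depends on the energy but not on the angular momentum. For all energies outside a set of dimension $0$ there are therefore no resonances between them, in any dimension. This allows us to correct the total angular momentum so that it is conserved to every order in $1/|x|$.

4. The proof uses the two-scale reduction of Buslaev [2] and Gérard, Martinez and Sjöstrand [10], and averaging in the manner of Weinstein [26] and of Bambusi, Grébert, Maspero and Robert [1]. Part b) follows the strategy of Simon and Wolff [23], and Lemma 5 adapts an argument of Kiselev and Last [16]. A related contrast between Diophantine and attracting dynamics is known for internal waves [3], [4]. Theorem 2 combines the attractor mechanism of [4] with Gaussian beams [18].

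## 2 Fermi curves and their rotation numbers.

Let $\mathbb T=\mathbb R/\alpha\mathbb Z$ and $\mathbb T^*=\mathbb R/\frac{2\pi}\alpha\mathbb Z$. Denote by $h_l(k)$ the operator on $\mathbb T$ obtained from $h_l$ by replacing $D_y$ with $D_y+k$. Its eigenvalues $\lambda$ are the solutions of $\mathcal D(\lambda,l)=2\cos\alpha k$, where $\mathcal D$ is the discriminant ([8], [25]). For $k\notin\frac\pi\alpha\mathbb Z$ they are simple and $\partial_k\lambda\neq0$.

For $E\notin\sigma(h)$ define the *Fermi curve*
$$F_E=\{(k,l)\in\mathbb T^*\times[0,\infty):E\in\sigma(h_l(k))\}.$$
It is a compact subset of $\{l>0\}$, because $q$ is bounded. Call $E$ *regular* if at every point of $F_E$ it is a simple eigenvalue $\lambda(k,l)$ with $d\lambda\ne0$. The regular energies form an open set. For such $E$, the set $F_E$ consists of finitely many smooth closed curves $\gamma$, possibly none, which depend smoothly on $E$.

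In the coordinates $(k,s)$, $s=1/l$, each $\gamma$ is a periodic orbit of the system $\dot s=\partial_k\lambda$, $\dot k=-\partial_s\lambda$. Let $t_\gamma>0$ be its period, and define
$$\nu=\frac1{2\pi}\oint_\gamma s\,dk,\qquad\mu=\frac1{2\pi}\int_0^{t_\gamma}\frac{m\,dt}{1+m^2s^2},\tag{1}$$
with $\mu=0$ in case (S). These numbers will measure the orbital rotation and the spin precession during one radial oscillation. The area between the orbits of energies $E$ and $E+dE$ is $t_\gamma\,dE$, so
$$2\pi|\nu'(E)|=t_\gamma>0.\tag{2}$$
In particular, $\sum_\gamma|\nu'(E)|$ is the asymptotic eigenvalue density found in [22] for the angular momentum term.

We call a regular energy *Diophantine* if there is $N$ such that, for each $\gamma$,
$$\operatorname{dist}(j\nu+\sigma\mu,\mathbb Z)\ge|j|^{-N}\qquad(\sigma\in\{0,\pm1\},\ j\in\mathbb Z,\ |j|\text{ large}).\tag{3}$$

**Lemma 1.** *Under* (Q), *the set $\mathcal Z_0$ of those $E\notin\sigma(h)$ which are not Diophantine has Hausdorff dimension $0$.*

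*Proof.* Regularity can fail only at $k\in\frac\pi\alpha\mathbb Z$. There the eigenvalues of $h_l(k)$ are given by countably many real-analytic functions of $l$ ([15] Chapter VII). By (Q), no two of them coincide identically, so they have countably many crossings. They also have countably many critical values. Thus only countably many energies are not regular.

Consider a compact interval of regular energies. By (2), for large $|j|$ the inequality (3) fails on $O(|j|)$ intervals of length $O(|j|^{-N-1})$. The set where it fails infinitely often has dimension at most $2/(N+1)$. Now intersect over $N$. $\square$

## 3 Approximate conservation of angular momentum.

In this section $V=0$. Decreasing $\delta$, we assume from now on that $\delta\in(0,1)$ is irrational. Our aim is to cut a solution into approximate eigenfunctions supported in the annuli
$$\mathcal R_R=\{R^{1/2}\le|x|\le R^2\}.$$

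**Proposition 1.** *Let $E$ be Diophantine, $u$ polynomially bounded, and $(H-E)u$ rapidly decreasing. For every $N$ and all large $R$ there are $w_\gamma\in D(H)$, one for each component $\gamma$ of $F_E$, which are supported in $\mathcal R_R$ and satisfy*
$$\|(H-E)w_\gamma\|=O(R^{-N}),\qquad\|u\|_{L^2(R\le r\le2R)}\le C\sum_\gamma\|w_\gamma\|+O(R^{-N}).$$

*Coordinates.* Outside a large ball we use $r=r(x)$ and $\omega=x/|x|\in\mathbb S=\mathbb S^{d-1}$ as coordinates, and pass unitarily to the measure $dr\,d\omega$. In case (D) we also extract the factor $-i\boldsymbol\sigma\cdot\omega$ from the two lower spinor components. For $r=|x|$ and $A=W=0$ this gives (cf. [24] Section 4.6)
$$H_0=D_r^2+q(r)+\frac{L^2-1/4}{r^2},\qquad\text{or}\qquad H_0=\sigma_2D_r+m\sigma_3+q(r)+\frac{\sigma_1K}r .$$
In case (S), $L=(-\Delta_{\mathbb S}+(d-2)^2/4)^{1/2}$, and we put $J=0$, $n=1$. In case (D), $K$ is the spin-orbit operator in $L^2(\mathbb S)^2$, and the $\sigma_j$ act on a separate factor $\mathbb C^2$. The spectrum of $K$ is $\mathbb Z\setminus\{0\}$, and $K^2+K=-\Delta_{\mathbb S}$. Here we put $L=|K|$, $J=\frac12\operatorname{sgn}K$, $n=2$. In both cases the eigenvalues of $L$ differ by integers, and
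$$L+J=(-\Delta_{\mathbb S}+(d-2)^2/4)^{1/2}.\tag{4}$$

Let $S^t$ be the class of functions with $\partial_r^i\partial_\omega^\gamma c=O(r^{t-i})$ for all $i,\gamma$. Let $p\in\{1,2\}$ be the order of $H$. By (H), in the new coordinates $H-H_0$ is a differential operator of order at most $p$ in $D_r$ and $r^{-1}D_\omega$, with coefficients in $S^{-\delta}$. Note that $q$ does not occur in it.

For $\zeta\in T_\omega^*\mathbb S$ define the *frozen operator* $\mathsf h(r,\omega,k,\zeta)$, a self-adjoint operator on $\mathbb T$, as follows. In $H$, replace $q(r)$ by $q(y)$, $D_r$ by $D_y+k$ and $r^{-1}D_\omega$ by $\zeta$, and evaluate the other coefficients at $(r,\omega)$. Omit the lower-order terms produced by differentiating $A$, the Jacobian matrix or the spinor transformation. Their coefficients are in $S^{-1}$, and their contribution to $H-H_0$ has coefficients in $S^{-1-\delta}$. The frozen operator of $H_0$ is unitarily equivalent to $n$ copies of $h_{|\zeta|}(k)$.

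In case (D),
$$\text{every eigenvalue of }\mathsf h\text{ has even multiplicity.}\tag{5}$$
Indeed, $\mathsf h$ is equivalent to $\boldsymbol\alpha\cdot\xi\,(D_y+k')+\boldsymbol\alpha\cdot\xi'+m\beta+q(y)+W$, with real $k'$ and real vectors $\xi\ne0$, $\xi'\perp\xi$. The matrices $\boldsymbol\alpha\cdot\xi$ and $\boldsymbol\alpha\cdot\xi'+m\beta$ anticommute, and their squares are positive scalars. In a suitable basis they are therefore multiples of $\sigma_2\otimes1$ and $\sigma_3\otimes1$.

*The semiclassical calculus.* Put $\varepsilon=1/R$ and $\varrho=\varepsilon r$. The Bloch transformation
$$u\mapsto\sum_{r\in y+\alpha\mathbb Z}e^{-ikr}u(r,\omega)$$
is, up to a constant, unitary onto the $L^2$ sections of a flat Hilbert bundle over $\mathbb T^*\times\mathbb S$. The fibre consists of $L^2$ functions of $y\in\mathbb T$. The transformation turns $q(r)$ into $q(y)$, $D_r$ into $D_y+k$, and $\varrho$ into $i\varepsilon\partial_k$.

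For $\varrho$ in compact subsets of $(0,\infty)$, $H$ thus becomes an $\varepsilon$-pseudodifferential operator, with phase space variables $(k,\varrho,\omega,\eta)$ and operator-valued principal symbol $\mathsf h(\varrho/\varepsilon,\omega,k,\eta/\varrho)$. We use the standard calculus of such operators ([10], [7]), with the norm $\|v\|_{H^p(\mathbb T)}+\langle\eta\rangle^p\|v\|$ on the domain of the symbol. Symbols may depend on $\varepsilon$ in any way, provided all their derivatives are bounded uniformly in $\varepsilon$. Principal symbols are taken modulo $O(\varepsilon)$. The operator $\varepsilon^{-\delta}(H-H_0)$ belongs to the calculus, and its principal symbol is $\varepsilon^{-\delta}$ times the difference of the frozen operators.

For small $\varepsilon$ the symbol of $H-E$ is invertible outside any fixed neighbourhood of
$$\Sigma=\{(k,|\eta|/\varrho)\in F_E\},$$
uniformly as $|\eta|\to\infty$. Hence $H-E$ has a parametrix there.

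Fix a Diophantine $E$ and a component $\gamma$ of $F_E$, and let $\Sigma_\gamma$ be the corresponding part of $\Sigma$. Choose $f\in C_0^\infty(0,\infty)$ such that $f(|\eta|)=1$ near $\Sigma_\gamma\cap\{\frac12\le\varrho\le3\}$. Let $\mathcal U$ be a thin annulus around $\gamma$, made of closed level curves of $\lambda$, on which the other eigenvalues stay away from $E$. Put
$$\Omega=\{(k,|\eta|/\varrho)\in\mathcal U,\ |\eta|\in I\},$$
where $I\Subset(0,\infty)$ is an open interval containing $\operatorname{supp}f$. On $\Omega$ we write $\lambda$ for $\lambda(k,|\eta|/\varrho)$. The operator identities in Lemmas 2–4 are meant microlocally in $\Omega$, modulo $O(\varepsilon^\infty)$. We may shrink $\mathcal U$ and $I$ slightly a finite number of times.

Let $\mathcal A$ be the algebra of $\varepsilon$-pseudodifferential operators on $\Omega$ with $n\times n$ matrix symbols. Let $\mathcal L$ be the subalgebra of those with scalar principal symbol, so that $\varepsilon\mathcal A\subset\mathcal L$. For $X\in\mathcal L$,
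$$\operatorname{ad}_X=\frac i\varepsilon[X,\,\cdot\,]$$
is a derivation of $\mathcal A$ which preserves $\mathcal L$. By the functional calculus, $\Lambda=\varepsilon L\in\mathcal L$ and $J\in\mathcal A$.

We define $\operatorname{Op}a(k,\varrho,\Lambda)$ by quantising in $(k,\varrho)$ on each eigenspace of $L$. Expanding $a$ in a rapidly convergent series of products $b(k,\varrho)c(\Lambda)$ shows that this operator is pseudodifferential, with principal symbol $a(k,\varrho,|\eta|)$. Our model operator is
$$Q_0=\operatorname{Op}\lambda(k,\Lambda/\varrho)-E+\varepsilon\vartheta J\in\mathcal L,\qquad\vartheta=\frac{m\Lambda}{m^2\varrho^2+\Lambda^2},$$
with $\vartheta=0$ in case (S). It commutes with $L$ and $J$.

**Lemma 2.** *There are pseudodifferential operators $\Psi,\mathcal E,\mathcal E_\pm$ and $Q\in\mathcal A$ such that*
$$(H-E)\mathcal E_+=\Psi Q,\qquad Q\Psi^*=\mathcal E_-(H-E),\qquad\mathcal E(H-E)+\mathcal E_+\Psi^*=1.\tag{6}$$
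*Moreover, $G_0Q\in Q_0+\varepsilon^\delta\mathcal L$ for some invertible $G_0\in\mathcal A$.*

*Proof.* Put $U=1$ in case (S), and $U=\exp(-\frac i2\sigma_2\arctan\frac K{mr})$ in case (D). In the latter case a direct computation gives
$$U^*H_0U=\sigma_2D_r+\sqrt{m^2+L^2/r^2}\,\sigma_3+q(r)+\frac{mK}{2(m^2r^2+K^2)}.$$
The last term equals $\varepsilon\vartheta J$.

A complex line bundle over an annulus is trivial. We can therefore choose a normalised eigenvector $\psi(k,l)$ for $\lambda(k,l)$ as a smooth section over $\mathcal U$. Put $\Psi=U\operatorname{Op}\psi(k,\Lambda/\varrho)$, acting on $\mathbb C^n$-valued functions. For small $\varepsilon$ the matrix below has an invertible principal symbol, and we define
$$\begin{pmatrix}H-E&\Psi\\\Psi^*&0\end{pmatrix}^{-1}=\begin{pmatrix}\mathcal E&\mathcal E_+\\\mathcal E_-&-Q\end{pmatrix}.$$
This gives (6).

Let $Q^{(0)}$ be the operator $Q$ belonging to $H_0$. If the term $\varepsilon\vartheta J$ is omitted, then after conjugation by $U$ the inversion takes place in the calculus in $(k,\varrho)$, with $\Lambda$ as a parameter. The result is $\operatorname{Op}(\lambda-E+\varepsilon a)(k,\varrho,\Lambda)$ with scalar $a$. By the resolvent identity, restoring the term adds $\varepsilon\vartheta J+O(\varepsilon^2)$. Hence $Q^{(0)}\in Q_0+\varepsilon\mathcal L$.

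The resolvent identity also gives $Q=Q^{(0)}+\varepsilon^\delta Y$ with $Y\in\mathcal A$. This settles case (S).

In case (D), let $e$ be the Hermitian $2\times2$ matrix obtained by performing the same inversion pointwise, with $\mathsf h$ and the principal symbol of $\Psi$. The resolvent identity for symbols shows that $\varepsilon^{-\delta}(e-\lambda+E)$ is the principal symbol of $Y$. Since $\ker e\cong\ker(\mathsf h-E)$, (5) implies that $e$ vanishes wherever it is singular.

Along each curve of a family crossing $\Omega$ transversally to the level sets of $\lambda$, the matrix $e$ passes from negative to positive definite. It therefore vanishes at some point, which must be the unique zero of $\bar e=\frac12\operatorname{tr}e$ on that curve. Thus the bounded symbol $\varepsilon^{-\delta}(e-\bar e)$ vanishes on the regular hypersurface $\{\bar e=0\}$. Division gives $e=(1+\varepsilon^\delta g)\bar e$ with a bounded symbol $g$.

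Take $G_0=(1+\varepsilon^\delta\operatorname{Op}g)^{-1}$. Then $\varepsilon^{-\delta}(G_0Q-Q^{(0)})\in\mathcal A$ has the scalar principal symbol $\varepsilon^{-\delta}(\bar e-\lambda+E)$. $\square$

By (3), $\nu$ is irrational. Hence there is at most one $j_0\in\mathbb Z$ with $j_0\nu+\mu\in\mathbb Z$; if there is none, put $j_0=0$. Define $\tilde L=L-j_0J$.

**Lemma 3.** *For each $Y\in\mathcal L$ there are $X,B,Z\in\mathcal L$ with $[Z,\tilde L]=0$ and*
$$Y-\operatorname{ad}_{Q_0}X-BQ_0-Z\in\varepsilon\mathcal L .$$

*Proof.* We show that for $Y\in\mathcal A$ the left-hand side can be made to lie in $\varepsilon\mathcal A$, with $X,B,Z\in\mathcal A$, and that these operators lie in $\mathcal L$ if $Y$ does. A second application, to the remainder, then leaves an error in $\varepsilon^2\mathcal A\subset\varepsilon\mathcal L$.

Conjugation by $e^{i(tL+t'J)}$ is $2\pi$-periodic in $t$ and $t'$. By (4) and Egorov's theorem it acts smoothly on $\mathcal A$ and preserves $\mathcal L$. On principal symbols it acts by the geodesic flow and by conjugation with a matrix depending only on $(\omega,\eta)$. Hence there is a rapidly convergent Fourier expansion
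$$Y=\sum_{j\in\mathbb Z,\ \sigma\in\{0,\pm1\}}Y_{j\sigma},\qquad[L,Y_{j\sigma}]=jY_{j\sigma},\quad[J,Y_{j\sigma}]=\sigma Y_{j\sigma}.$$
Let $Z$ be the sum of the terms with $j\nu+\sigma\mu\in\mathbb Z$. For these terms $j=\sigma j_0$, so $[Z,\tilde L]=0$.

Denote principal symbols by a hat. If $X$ is of type $(j,\sigma)$, then $c(\Lambda)X=Xc(\Lambda+\varepsilon j)$. Using the expansion in products, we find that $\operatorname{ad}_{Q_0}X$ has principal symbol
$$\mathcal V\hat X+i\chi_{j\sigma}\hat X,\qquad\mathcal V=(\partial_k\lambda)\,\partial_\varrho-(\partial_\varrho\lambda)\,\partial_k,\qquad\chi_{j\sigma}=\frac j\varrho\,\partial_l\lambda+\sigma\hat\vartheta.$$
The flow $\varphi_t$ of $\mathcal V$ fixes $(\omega,\eta)$ and preserves $\Omega$. In the variable $s=\varrho/|\eta|$ it is the flow of Section 2, slowed down by the factor $|\eta|$. Let $t_*$ be its period, a smooth function on $\Omega$. Since $\varrho^{-1}\partial_l\lambda=s\dot k$, (1) gives
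$$\int_0^{t_*}\chi_{j\sigma}\circ\varphi_t\,dt=2\pi(j\nu+\sigma\mu)\quad\text{everywhere on }\Sigma_\gamma.$$

For the remaining pairs $(j,\sigma)$ define
$$\hat X_{j\sigma}=\frac1{e^{2\pi i(j\nu+\sigma\mu)}-1}\int_0^{t_*}\exp\Big(i\int_0^t\chi_{j\sigma}\circ\varphi_{t'}\,dt'\Big)\,\hat Y_{j\sigma}\circ\varphi_t\,dt,$$
where $\nu,\mu$ are taken at the fixed energy $E$. This symbol is of type $(j,\sigma)$, and it solves $(\mathcal V+i\chi_{j\sigma})\hat X_{j\sigma}=\hat Y_{j\sigma}$ on $\Sigma_\gamma$. By (3) the prefactor grows at most polynomially in $j$, and so does each derivative of the exponential. Hence $\hat X=\sum\hat X_{j\sigma}$ converges with all derivatives.

Let $X$ be a quantisation of $\hat X$. The principal symbol of $Y-Z-\operatorname{ad}_{Q_0}X$ vanishes on $\Sigma_\gamma$, so it has the form $\hat B(\lambda-E)$; let $B$ quantise $\hat B$. If $\hat Y$ is scalar, so are $\hat X$, $\hat Z$ and $\hat B$. $\square$

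**Lemma 4.** *For every $N$ there are $F,F'\in\mathcal A$ with*
$$QF=F'Q+O(\varepsilon^N).$$
*Microlocally, $F=0$ where $|\eta|\notin\operatorname{supp}f$, and $F=1$ on the interior of $\{f(|\eta|)=1\}$.*

*Proof.* Suppose that
$$P=Q_0+\varepsilon^\delta Z_0+\varepsilon^aY,\qquad Z_0,Y\in\mathcal L,\quad[Z_0,\tilde L]=0,\quad a\ge\delta.$$
By Lemma 2 this holds for $P=G_0Q$, with $a=\delta$ and $Z_0=0$. Take $X,B,Z$ from Lemma 3. The asymptotic series $\exp(\varepsilon^a\operatorname{ad}_X)$ defines an automorphism of $\mathcal A$ which preserves $\mathcal L$. As $\operatorname{ad}_XQ_0=-\operatorname{ad}_{Q_0}X$,
$$(1-\varepsilon^aB)\exp(\varepsilon^a\operatorname{ad}_X)P\in Q_0+\varepsilon^\delta Z_0+\varepsilon^aZ+\varepsilon^{a+\delta}\mathcal L.$$
This has the same form as $P$, with $a+\delta$ in place of $a$.

After finitely many steps we have an invertible $G\in\mathcal A$ and a product $\Phi$ of such automorphisms, for which $G\Phi(Q)$ differs by $O(\varepsilon^N)$ from an operator commuting with $\tilde L$. Put
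$$F=\Phi^{-1}(f(\varepsilon\tilde L)),\qquad F'=\Phi^{-1}(G^{-1}f(\varepsilon\tilde L)G).$$
These satisfy the required identity. The operator $f(\varepsilon\tilde L)$ has the two microlocal properties stated. So does $F$, because it differs from $f(\varepsilon\tilde L)$ by a series of iterated commutators with that operator. $\square$

*Proof of Proposition 1.* Multiply $u$ by a cut-off in $\varrho$ which equals $1$ on a compact subinterval of $(0,\infty)$, so large that its interior contains $[\frac12,3]$ and the projections of all the sets $\overline\Omega$. The resulting family, again called $u$, has norm $O(\varepsilon^{-N_1})$ for some $N_1$. Over the interior of that interval $(H-E)u=O(\varepsilon^\infty)$. By ellipticity, $u$ is microlocally $O(\varepsilon^\infty)$ there away from $\Sigma$, including the region of large $|\eta|$.

Fix $\gamma$ and put $v=\Psi^*u$. By (6), microlocally in $\Omega$,
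$$Qv=O(\varepsilon^\infty),\qquad u=\mathcal E_+v+O(\varepsilon^\infty).$$
Take $F$ from Lemma 4, with $N+N_1$ in place of $N$. Then $Fv$ is microlocally $O(\varepsilon^\infty)$ outside the compact set $\Sigma_\gamma\cap\{|\eta|\in\operatorname{supp}f\}$. Let $\Xi$ be a scalar microlocal cut-off supported in $\Omega$ and equal to $1$ near this set. We include in $\Xi$ a left factor which is a compactly supported function of $\varrho>0$.

The function $w_\gamma=\Xi\mathcal E_+Fv$ belongs to $D(H)$ and is supported in $\mathcal R_R$ for large $R$. It satisfies
$$(H-E)w_\gamma=\Xi\Psi QFv+O(\varepsilon^\infty)=\Xi\Psi F'Qv+O(\varepsilon^N)=O(\varepsilon^N).$$
Moreover, $w_\gamma=u+O(\varepsilon^\infty)$ microlocally near $\Sigma_\gamma\cap\{\frac12\le\varrho\le3\}$. A microlocal partition of unity over $\{1\le\varrho\le2\}$ now gives the estimate for $u$. $\square$

## 4 Proof of Theorem 1.

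For a) we show that approximate eigenfunctions as accurate as those of Proposition 1 must be very small, except at a zero-dimensional set of energies. Spectral averaging removes this set and gives b). For c) we construct approximate solutions which carry a flux to infinity.

We shall use the expansion in generalised eigenfunctions. The operators $\langle x\rangle^{-j}(H-i)^{-1}\langle x\rangle^{j-1}$ map $L^2$ boundedly into $\langle x\rangle^{-1}H^1$, so they belong to the Schatten class $\mathfrak S_{2d}$. Their product over $j=1,\dots,d$, which is $\langle x\rangle^{-d}(H-i)^{-d}$, is therefore Hilbert–Schmidt. Thus
$$\mathfrak m(I)=\operatorname{tr}\big(\langle x\rangle^{-d}1_I(H)\langle x\rangle^{-d}\big)$$
is a locally finite measure with the same null sets as the spectral measure of $H$. By the expansion theorem (see [17]),
$$\langle x\rangle^{-d}1_I(H)\langle x\rangle^{-d}=\int_IP(E)\,d\mathfrak m(E).\tag{7}$$
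Here, for $\mathfrak m$-almost every $E$, the operator $P(E)$ is non-negative with trace $1$, and $\langle x\rangle^d\operatorname{ran}P(E)$ consists of solutions of $Hu=Eu$.

*Proof of a).* Let $\mathcal Z_{R,N}$ be the set of $E$ for which some $w\in D(H)$, supported in $\mathcal R_R$, satisfies $\|(H-V-E)w\|<R^{-N}\|w\|$.

Cut off the potentials smoothly outside $\{|x|\le R^2\}$, and place the operator on a torus of side $8R^2$. On its spectral subspace for a fixed bounded interval we have $\|\nabla w\|\le C\|w\|$. It therefore has $O(R^{2d})$ eigenvalues in that interval. Each point of $\mathcal Z_{R,N}$ lies within $R^{-N}$ of an eigenvalue. It follows that $\limsup_{j\to\infty}\mathcal Z_{2^j,N}$ has dimension at most $2d/N$. By Lemma 1, the Borel set
$$\mathcal Z=\mathcal Z_0\cup\bigcap_N\limsup_{j\to\infty}\mathcal Z_{2^j,N}$$
has dimension $0$. It does not depend on $V$.

Let $E\notin\sigma(h)\cup\mathcal Z$, and let $u$ be a polynomially bounded solution of $Hu=Eu$. Then $(H-V-E)u$ is rapidly decreasing, so Proposition 1 applies to $H-V$. There is $N_0$ such that $E\notin\mathcal Z_{R,N_0}$ for all large $R=2^j$. Hence $\|w_\gamma\|=O(R^{N_0-N})$, and
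$$\|u\|_{L^2(R\le r\le2R)}=O(R^{N_0-N})$$
for every $N$. Thus $u$ is rapidly decreasing.

By (7), $\mathfrak m$-almost every $E\notin\sigma(h)\cup\mathcal Z$ is therefore an eigenvalue. As there are only countably many eigenvalues, a) follows.

*Proof of b).* The spectral averaging estimate ([5] Section 4) states that for bounded $V_1\ge0$ and Borel sets $I$,
$$\int_{\mathbb R}\|1_I(H+tV_1)V_1^{1/2}g\|^2\frac{dt}{1+t^2}\le C|I|\,\|g\|^2.$$
Take $I=\mathcal Z$ and let $g$ run through a countable dense set. This gives $1_{\mathcal Z}(H+tV_1)V_1^{1/2}=0$ for almost every $t$.

For such $t$, apply (7) to $H+tV_1$. For $\mathfrak m$-almost every $E\in\mathcal Z$ it provides a non-trivial solution which vanishes on an open set. This is impossible, by unique continuation for the Laplace and Dirac operators with bounded lower-order coefficients (for the latter see [14]). So $\mathfrak m(\mathcal Z)=0$. Since $\mathcal Z$ is independent of $t$, b) follows from a).

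For the next lemma, let $\chi_R=\chi(r/R)$, where $\chi$ is smooth, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The lemma and (7) remain valid when any bounded potential is added to $H$.

**Lemma 5.** *Suppose that for each $E$ in a set $I$ there is $u\in H^p_{\rm loc}$ with*
$$\|u\|^2_{H^1(|x|\le R)}=O(R),\qquad\langle x\rangle^d(H-E)u\in L^2,\qquad\lim_{R\to\infty}\langle u,i[H,\chi_R]u\rangle\ne0.$$
*Then $d\mathfrak m/dE>0$ almost everywhere in $I$.*

*Proof.* Put $g=(H-E)u$ and $z=E+i/R$. The last hypothesis says that $\operatorname{Im}\langle g,\chi_Ru\rangle$ has a non-zero limit. The first two give $(H-z)\chi_Ru=g+O(R^{-1/2})$ in $L^2$. Let
$$\pi_R=\operatorname{Im}\langle g,(H-z)^{-1}g\rangle=R^{-1}\|(H-\bar z)^{-1}g\|^2.$$
Applying the resolvent and pairing with $g$, we obtain
$$|\operatorname{Im}\langle g,\chi_Ru\rangle|\le\pi_R+C\sqrt{\pi_R}.$$
So the Poisson integral of the spectral measure of $g$ does not tend to $0$ at $E$, and this measure cannot have symmetric derivative $0$ there. It is bounded by $\|\langle x\rangle^dg\|^2\,\mathfrak m$, so the same is true of $\mathfrak m$. The assertion follows from Lebesgue's differentiation theorem. $\square$

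*Proof of c).* By a) there is no absolutely continuous spectrum outside $\sigma(h)$. All but countably many $E\in\sigma(h)$ have the form $E=\lambda(k_0,0)$, with a simple eigenvalue $\lambda$ and $v=\partial_k\lambda(k_0,0)\ne0$. Let $\psi$ be the normalised eigenfunction. We verify the hypotheses of Lemma 5 for such $E$; they are not affected by $V$, so we take $V=0$.

For large $r$ we try
$$u=e^{i(k_0r+\phi(r,\omega))}a(y,r,\omega)\big|_{y=r},$$
where $\phi\in S^{1-\delta}$ is real and $a\in S^0$ takes values in $H^p(\mathbb T)$. On the amplitude, $H-E$ acts as $\mathsf h_\phi-E+T$, where
$$\mathsf h_\phi=\mathsf h(r,\omega,k_0+\partial_r\phi,r^{-1}d_\omega\phi).$$
Up to terms which lower the order in $r$ by $1+\delta$, the operator $T$ equals
$$T_0=2(D_y+k_0)D_r\quad\text{in case (S)},\qquad T_0=\sigma_2D_r+\sigma_1K/r\quad\text{in case (D)}.$$

For large $r$, $\mathsf h_\phi$ has a single eigenvalue $\lambda_\phi$ near $E$, of multiplicity $n$; in case (D) this uses (5). It depends smoothly on $\partial_r\phi$, $r^{-1}d_\omega\phi$ and the coefficients of $H-H_0$. The unperturbed eigenvalue is a smooth function of $k$ and $l^2$. Hence adding $\phi_1\in S^{1-j\delta}$, $j\ge1$, to $\phi$ changes $\lambda_\phi$ by $v\,\partial_r\phi_1$ modulo $S^{-(j+1)\delta}$.

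As $j\delta\ne1$, each element of $S^{-j\delta}$ has an $r$-primitive in $S^{1-j\delta}$. Starting from $\phi=0$, finitely many corrections therefore give $\lambda_\phi-E\in S^{-2}$.

Let $\Pi$ be the eigenprojection for $\lambda_\phi$. Modulo $S^{-\delta}$ it is the projection onto $\psi\otimes\mathbb C^n$. Let $G$ be the inverse of $\mathsf h_\phi-E$ on $\ker\Pi$, extended by $0$ on $\operatorname{ran}\Pi$.

First-order perturbation theory gives $\langle\psi,T_0(\psi\otimes b)\rangle=vD_rb$. In case (D) we use here that $\langle\psi,\sigma_1\psi\rangle=0$, which holds because $h_0(k_0)+l\sigma_1$ is equivalent to $h_{|l|}(k_0)$. Consequently, for $\mathbb C^n$-valued $b\in S^{-t}$, the amplitude $a[b]=(1-GT)\Pi(\psi\otimes b)$ satisfies
$$(\mathsf h_\phi-E+T)a[b]\in\psi\otimes vD_rb+S^{-t-1-\delta}.$$

Start with $a=a[b_0]$ for a constant $b_0\neq0$; the error is in $S^{-1-\delta}$. If the error is $g\in S^{-1-t}$ with $t>0$, solve $vD_rb=\langle\psi,g\rangle$ with $b\in S^{-t}$, and subtract $Gg+a[b]$ from $a$. The new error is in $S^{-1-t-\delta}$. After finitely many steps the error decays as fast as we wish. By Sobolev's inequality in $r$, these bounds persist in the $L^2$ sense on each period when we set $y=r$.

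Cutting $u$ off to large $r$, we obtain the first two hypotheses of Lemma 5. Since $a=\psi\otimes b_0+O(r^{-\delta})$, averaging over periods gives
$$\langle u,i[H,\chi_R]u\rangle\to-\alpha^{-1}v\,|b_0|^2\,|\mathbb S|\neq0.$$
This proves c).

*Proof of d).* Choose points $x_j\to\infty$ on the positive first coordinate axis with $r(x_j)\in\alpha\mathbb Z$. By (H), $r(x_j+x)-r(x_j)\to x\cdot e_1$ in $C^1_{\rm loc}$. Hence $q(r(x_j+x))\to q(x\cdot e_1)$ in $L^2_{\rm loc}$. On $C_0^\infty$, the translates of $H$ thus converge to the operator whose only potential is $q(x\cdot e_1)$. By Fourier transformation in the other variables, its spectrum contains every $\sigma(h_l)$. Translating its approximate eigenfunctions shows that $\sigma(h_l)\subset\sigma_{\rm ess}(H)$.

Conversely, if $E$ lies in no $\sigma(h_l)$, then $\Sigma$ is empty. Ellipticity gives $\|w\|_{H^p}\le C\|(H-E)w\|$ for $w$ supported in $\{R\le r\le4R\}$ and large $R$. A dyadic partition of unity, whose commutators with $H$ are $O(1/R)$ from $H^p$ to $L^2$, extends this to all $w$ supported outside a large ball. Hence $E\notin\sigma_{\rm ess}(H)$. $\square$

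## 5 Proofs of Theorems 2 and 3.

*Proof of Theorem 2.* We create a ray which spirals to infinity in a plane, and apply Lemma 5 to a Gaussian beam along it.

Let $\lambda(k)$ be the band function of $h$ with maximum $E_-$. It is even, and smooth by (Q). The integral $\int_{\mathbb T^*}(E-\lambda)^{-1/2}dk$ is infinite at $E=E_-$ and less than $2\pi$ at $E=E_+$. Let $E_0$ be the energy at which it equals $2\pi$. For small $t\ge0$ let $k(\theta)$ be the inverse function of
$$\theta(k)=\int_0^k\big((E_0-\lambda)^{-1/2}+t\lambda'\big).$$
Then $k(\theta+2\pi)=k(\theta)+2\pi/\alpha$. The $2\pi$-periodic function $w_t=E_0-k'^2-\lambda(k)$ tends to $0$ in $C^\infty$ as $t\to0$. Since $\lambda$ is even, for $t>0$ we have
$$\Gamma:=\int_0^{2\pi}\frac{\lambda'(k)}{2k'}\,d\theta=t\int_{\mathbb T^*}\frac{\lambda'^2\,dk}{\sqrt{E_0-\lambda}}>0.$$
Thus $k(\theta)$ is a periodic orbit of $k'=(E-w_t-\lambda(k))^{1/2}$ for $E=E_0$, with multiplier $e^{-\Gamma}\ne1$. It persists for $E$ near $E_0$, and we keep the notation $k,\Gamma$ for these $E$.

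Near a great circle write $\omega=(\sqrt{1-|z|^2}\,e^{i\theta},z)$ with $z\in\mathbb R^{d-2}$. Let $w=w_t(\theta)+\tau|z|^2$ near $z=0$, extended by a fixed cut-off. If $d=2$, then $z$, $\tau$ and the function $B$ below are omitted. We solve the eikonal equation
$$\nabla\kappa\cdot\nabla\kappa+\lambda(\kappa)+w=E$$
on the sphere by a formal power series $\kappa=k(\theta)+\frac12B(\theta)|z|^2+\dots$ with complex coefficients. The quadratic terms give
$$k'B'+B^2+\tfrac12\lambda'B+k'^2+\tau=0.\tag{8}$$

For $t=0$ and $E=E_0$, the substitution $B=k'Y'/Y$ turns (8) into $Y''+(1+\tau k'^{-2})Y=0$. For small $\tau>0$, every Prüfer angle of this equation increases over one period by an amount strictly between $2\pi$ and $3\pi$. The period map of (8) is then an elliptic Möbius transformation. Fix such a $\tau$, then a sufficiently small $t>0$, and take $E$ near $E_0$. The period map remains elliptic, so (8) has a periodic solution with $\operatorname{Im}B>0$. The imaginary part of (8) gives
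$$(\log\operatorname{Im}B)'=-\frac{4\operatorname{Re}B+\lambda'}{2k'},\qquad\text{hence}\qquad\int_0^{2\pi}\frac{\operatorname{Re}B}{k'}\,d\theta=-\frac\Gamma2.\tag{9}$$
A coefficient $c(\theta)$ of degree $\ell\ge3$ in $\kappa$ satisfies $2k'c'+(2\ell B+\lambda')c=$ known terms. By (9), the multiplier of this equation has modulus $e^{(\ell/2-1)\Gamma}\ne1$. So it has a periodic solution.

Now put $u=e^{ir\kappa}\sum_{j\ge0}r^{s-j}a_j(y,\theta,z)|_{y=r}$. The $a_j$ are formal power series in $z$ which acquire the factor $e^{-2\pi iy/\alpha}$ under $\theta\mapsto\theta+2\pi$, so that $u$ is single-valued. On the amplitude, $H-E$ acts as
$$\big(h_0(\kappa)-\lambda(\kappa)\big)+\Big(2(D_y+\kappa)D_r-\frac ir(2\nabla\kappa\cdot\nabla+\Delta_{\mathbb S}\kappa)\Big)+\Big(D_r^2+\frac{L^2-1/4}{r^2}\Big).$$
Let $\psi(k)$ be a smooth normalised eigensection, extended to complex arguments by its Taylor series. Comparing powers of $r$ determines $a_j$ from the earlier terms up to a summand $b_j\psi(\kappa)$. The equation for $a_{j+1}$ is solvable if the coefficients $b(\theta)$ of degree $\ell$ in $b_j$ satisfy
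$$2k'b'+\big(k''+(2\ell+d-2)B+(s-j)\lambda'+2k'^2\langle\psi,\partial_k\psi\rangle\big)b=\text{known terms}.\tag{10}$$
The right-hand side involves only smaller $j$, or the same $j$ and smaller $\ell$. It vanishes for $j=\ell=0$.

The number $\langle\psi,\partial_k\psi\rangle$ is purely imaginary. By (9), the multiplier of (10) therefore has modulus
$$\exp\big(\Gamma\,(\ell/2+j+(d-2)/4-\operatorname{Re}s)\big).$$
As $\Gamma\ne0$, we can choose $s$ with $\operatorname{Re}s=(d-2)/4$ so that the multiplier is $1$ for $j=\ell=0$. Let $b\neq0$ be the corresponding periodic solution. All other multipliers differ from $1$, so the remaining equations (10) have periodic solutions.

Truncate the series at a high order, and cut $u$ off to large $r$ and small $|z|$, where $\operatorname{Im}\kappa\ge c|z|^2$. Each power of $z$ then contributes a factor $r^{-1/2}$ to the norm on the sphere, and the first two hypotheses of Lemma 5 hold. Gaussian integration in $z$ shows that the flux is a non-zero multiple of
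$$\int_0^{2\pi}\lambda'\,|b|^2(\operatorname{Im}B)^{-(d-2)/2}\,d\theta.$$
By (9) and (10), $k'|b|^2(\operatorname{Im}B)^{-(d-2)/2}$ is constant. Hence the flux is a non-zero multiple of $\Gamma$. Lemma 5 applies to all $E$ near $E_0$, and $\tau,t$ can be taken arbitrarily small. $\square$

*Proof of Theorem 3.* Write $M=\sqrt{1+l^2}$, and let $\mathcal D_t(E,M)$ be the discriminant. At $E=0$ the equation is $u'=(M\sigma_1-iq\sigma_2)u$. Its transfer matrix over $(0,1)$ is the real matrix
$$P=c+s(M\sigma_1-ia\sigma_2),\qquad c=\cos\sqrt{a^2-M^2},\quad s=\frac{\sin\sqrt{a^2-M^2}}{\sqrt{a^2-M^2}},$$
and its transfer matrix over $(1,2)$ is $P^T$. We have
$$P^TP=1+2M^2s^2+2Mcs\,\sigma_1+2aMs^2\sigma_3 .$$
Thus $\mathcal D_t(0,M)$ is the trace of $e^{tM\sigma_1/2}P^TPe^{tM\sigma_1/2}$, a positive matrix of determinant $1$. It exceeds $2$ unless $P^TP=e^{-tM\sigma_1}$. Comparing the coefficients of $\sigma_3$, this equality forces $s=0$, and then $t=0$. So for $t>0$ the point $0$ lies in no $\sigma(h_l)$. By Theorem 1 d), $0\notin\sigma_{\rm ess}(H)$, and there are intervals free of spectrum arbitrarily close to $0$.

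For $t=0$ we have $\mathcal D_0(0,M)=2+4M^2s^2$. This exceeds $2$ at $M=1$ and equals $2$ at $M=2$. Choose $\epsilon>0$ such that $\mathcal D_0(\cdot,1)>2$ on $[-\epsilon,\epsilon]$. For $M=2$ the point $0$ lies in the closure of the stability intervals, so there is a non-degenerate compact interval $I\subset(-\epsilon,\epsilon)$ on which $|\mathcal D_0(\cdot,2)|<2$. Both inequalities persist for small $t>0$.

Hence $[-\epsilon,\epsilon]$ lies in a gap of $h$, while $I\subset\sigma(h_{\sqrt3})\subset\sigma_{\rm ess}(H)$. Each partial wave has only discrete spectrum in the gap ([22]), so the spectrum of $H$ in $I$ is dense pure point. $\square$
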